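\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Small eigenvalues of the Hodge Laplacian without collapse]{Small Eigenvalues of the Hodge Laplacian Without Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

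\begin{abstract}
We show that bounds on Ricci curvature, diameter and volume give no lower bound for the first positive eigenvalue of the Hodge Laplacian on $p$-forms of a closed $n$-manifold, whenever $n \geq 5$ and $2 \leq p \leq n-2$. For $n \geq 6$ the counterexamples can be taken to be Ricci-flat metrics on a fixed manifold, or metrics of nonnegative Ricci curvature on the sphere. Their small eigenvalues come from homological relations between vanishing cycles. For all $n \geq 5$ we also construct non-collapsing manifolds with nonnegative Ricci curvature and constant Betti numbers whose spectra on $p$-forms become dense in $[0,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

On a closed Riemannian $n$-manifold, the first positive eigenvalue of the Laplacian on functions is bounded below in terms of $n$, the diameter, and a lower bound for the Ricci curvature \cite{LY}. For the Hodge Laplacian on $p$-forms this is false, because collapse can create small eigenvalues. Colbois and Courtois \cite{CC} proved that when the \emph{sectional} curvature is bounded, collapse is the only difficulty: an upper bound on diameter and a lower bound on volume then give a uniform spectral gap in every degree. Equivalently, there is a uniform constant $C$ such that every exact form $\beta$ has a primitive $\alpha$ with $\|\alpha\| \leq C\|\beta\|$.

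These two results leave the following problem between them. \emph{Do bounds on Ricci curvature, diameter and volume give a uniform spectral gap for the Hodge Laplacian?}

There is some evidence for a positive answer. Under a two-sided Ricci bound, Honda \cite{Hon} proved that the spectrum on $1$-forms is continuous along non-collapsing sequences, and Honda and Mondino \cite{HM} proved a uniform gap for $1$-forms in dimension four. In that dimension the positive spectrum in every degree is determined by functions and $1$-forms, so their theorem covers all degrees. The first new case is that of $2$-forms in dimension five. In this paper we show that the answer is negative in all degrees $2 \leq p \leq n-2$, from dimension five for lower Ricci bounds and from dimension six for two-sided ones.

\subsection{Description of the results}

Write $\lambda_{k,p}$ for the $k$th positive eigenvalue of the Hodge Laplacian on $p$-forms. Call a sequence of closed Riemannian $n$-manifolds \emph{non-collapsing} if the diameters are bounded above and the volumes are bounded away from zero. Our main result says that the gap can close even when the Ricci tensor vanishes and the topology is fixed.

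\begin{theorem}\label{thm:ricciflat}
Let $n \geq 6$ and let $Q$ be the smooth $6$-manifold underlying a nonsingular quintic threefold. There is a non-collapsing sequence of Ricci-flat metrics $g_j$ on $Q \times T^{n-6}$ such that
\[\lim_{j \to \infty}\lambda_{1,p}(g_j) = 0 \quad \text{for all } 2 \leq p \leq n-2.\]
\end{theorem}

The manifold need not have any cohomology in the degrees concerned.

\begin{theorem}\label{thm:spheres}
Let $n \geq 6$ and $2 \leq p \leq n-2$.
\begin{enumerate}
\item There is a non-collapsing sequence of metrics $g_j$ on $S^n$ with $\Ric \geq 0$ and $\lambda_{1,p}(g_j) \to 0$.
\item If $n \leq 9$, there is such a sequence with $\Ric(g_j) = (n-1)g_j$.
\end{enumerate}
\end{theorem}

Both theorems follow from a single cohomological criterion, whose statement needs two definitions.

\begin{definition}\label{def:conical}
Let $K$ be a compact oriented $n$-manifold with boundary $L$, possibly disconnected, and let $U := K \cup_L ((0,1] \times L)$. Let $g$ be a metric on $U$ which, on $(0,1] \times L$, lies between two positive constant multiples of a cone metric $dr^2 + r^2g_L$. A sequence $(M_j,g_j)$ of closed oriented Riemannian $n$-manifolds is a \emph{conical degeneration} with limit $(U,g)$ if there is an exhaustion $K \subset U_1 \subset U_2 \subset \cdots$ of $U$ by open sets, together with open embeddings $F_j\colon U_j \to M_j$, such that $F_j^*g_j \to g$ uniformly on compact subsets of $U$.
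\end{definition}

Nothing is assumed about the geometry of the part of $M_j$ that disappears in the limit.

\begin{definition}\label{def:defect}
The \emph{defect} of a conical degeneration in degree $p$ is
\[\delta_p := \liminf_{j \to \infty}\, \dim \coker\{F_j^*\colon H^p(M_j) \longrightarrow H^p(K)\}.\]
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $(M_j,g_j)$ be a conical degeneration of $n$-manifolds and suppose that $2p \leq n-2$. Then $\lambda_{k,q}(g_j) \to 0$ for all $1 \leq k \leq \delta_p$ and all $q \in \{p,\, p+1,\, n-p-1,\, n-p\}$.
\end{theorem}

Our last result uses monodromy instead of degeneration. It reaches dimension five, and it shows that discarding any fixed number of eigenvalues does not restore a lower bound.

\begin{theorem}\label{thm:dense}
Let $n \geq 5$. There is a non-collapsing sequence $(M_N)_{N \geq 2}$ of closed Riemannian $n$-manifolds with $\Ric \geq 0$, all having the Betti numbers of $\bC\bP^2 \times T^{n-4}$, such that $(2\pi m/N)^2$ is an eigenvalue on $p$-forms of $M_N$ for every $m \in \bZ$ and every $2 \leq p \leq n-2$. In particular, in these degrees
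\[\lambda_{k,p}(M_N) \leq \left(\frac{2\pi k}{N}\right)^2 \quad \text{for all } k \geq 1,\]
and every point of $[0,\infty)$ is a limit of eigenvalues.
\end{theorem}

Two parts of the problem are not decided here. We prove nothing about the degrees $p = 1$ and $p = n-1$, and in dimension five we treat only a lower Ricci bound, not a two-sided one.

\subsection{Relationship to other work}

Quantitative forms of the theorem of Colbois and Courtois were obtained by Chanillo and Treves \cite{CT} and by Mantuano \cite{Man}. Small eigenvalues under a lower bound on sectional curvature were constructed by Takahashi \cite{Tak}, Lott \cite{Lot}, and Ann\'{e} and Takahashi \cite{AT2}; in these examples the volume tends to zero once the diameter is normalized. Perelman \cite{Per} showed that $b_2$ is unbounded on non-collapsing $4$-manifolds of positive Ricci curvature. That is a statement about the multiplicity of the eigenvalue zero. The proof of Theorem \ref{thm:dense} uses his construction and converts its harmonic forms into eigenforms with small positive eigenvalue.

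The analytic mechanism behind Theorem \ref{thm:criterion} is closest to work of Ann\'{e} and Takahashi \cite{AT1}. They determine the limiting spectrum when a fixed piece of a manifold is rescaled to a cone point, and they relate the small eigenvalues to topology. We need only upper bounds for eigenvalues, so we can dispense with any model for the shrinking piece. This is what allows us to apply the criterion to Einstein metrics which are not known explicitly. For conifold transitions, the expectation that a lost harmonic $2$-form survives as an eigenform of small eigenvalue appears in the physics literature, in work of Greene, Morrison and Vafa \cite{GMV}.

The geometric inputs to Theorem \ref{thm:ricciflat} are the convergence theorem of Rong and Zhang \cite{RZ} and the asymptotics of Hein and Sun \cite{HS}. The Einstein metrics in Theorem \ref{thm:spheres}(2) are those of B\"{o}hm \cite{Boh}. The metrics in Theorem \ref{thm:spheres}(1) are doubly warped products, of the kind used for surgery by Sha and Yang \cite{SY}.

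\subsection{Structure of the paper}

In Section \ref{sec:conical} we describe the defect using the two localization sequences of a conical degeneration (Proposition \ref{prop:defect}) and then prove Theorem \ref{thm:criterion}.

Section \ref{sec:CY3} applies this to nodal degenerations of quintic threefolds. We identify the defect with the kernel of a specialization map (Proposition \ref{prop:nodal}) and deduce Theorem \ref{thm:ricciflat} from an explicit example.

Theorem \ref{thm:spheres} is proved in Section \ref{sec:spheres}. Theorem \ref{thm:dense} is proved in Section \ref{sec:tori}, which is independent of the others.

\subsection{Notation and assumptions}

We use the following conventions.
\begin{itemize}
\item Homology and cohomology have real coefficients unless stated otherwise.
\item $\Delta = dd^* + d^*d$ is the Hodge Laplacian and $\|\cdot\|$ is the $L^2$ norm.
\item Eigenvalues are counted with multiplicity. We write $\mu_{k,p}$ for the $k$th eigenvalue of $\Delta$ on coexact $p$-forms.
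\item $T^m = \bR^m/\bZ^m$ is the flat torus and $g_{S^m}$ is the round metric of radius one.
\item $\chi\colon \bR \to [0,1]$ is a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
\end{itemize}

\section{Conical degenerations}\label{sec:conical}

\subsection{The defect and localization}

Fix a conical degeneration. We identify $K$ with $F_j(K)$, write $K^{\circ}$ for its interior, and set $V_j := M_j - K$. We refer to classes in $H_*(V_j)$ as \emph{vanishing cycles}. The defect has two further descriptions, one on each side of the hypersurface $L$.

\begin{proposition}\label{prop:defect}
The following three spaces have the same dimension.
\begin{enumerate}
\item The cokernel of the restriction $H^p(M_j) \to H^p(K)$.
\item The kernel of $H_{n-p-1}(V_j) \to H_{n-p-1}(M_j)$, that is, the space of relations between vanishing cycles.
\item The kernel of extension by zero $H_c^{n-p}(K^{\circ}) \to H^{n-p}(M_j)$.
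\end{enumerate}
\end{proposition}

\begin{proof}
The localization sequence
\[H^p(M_j) \longrightarrow H^p(K) \longrightarrow H^{p+1}_c(V_j) \longrightarrow H^{p+1}(M_j)\]
identifies (1) with the kernel of its last map, and Poincar\'{e} duality identifies that kernel with (2). The map in (3), which belongs to the localization sequence of the open set $K^{\circ}$, is the transpose of the map in (1) under Poincar\'{e} duality.
\end{proof}

\subsection{Small eigenvalues}

We use the following standard form of the min-max principle; compare \cite{Dod}.

\begin{lemma}\label{lem:minmax}
Let $M$ be a closed oriented Riemannian $n$-manifold, let $E$ be a Euclidean space of dimension $k \geq 1$, and let $e \mapsto \alpha_e$ be a linear map from $E$ to smooth $p$-forms on $M$. Suppose there are constants $A,B > 0$ such that
\[\|d\alpha_e\| \leq A|e| \quad \text{and} \quad |e| \leq B\|\alpha_e - \gamma\|\]
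for all $e \in E$ and all closed $p$-forms $\gamma$. Then $\lambda_{k,q} \leq A^2B^2$ for each $q \in \{p,\, p+1,\, n-p-1,\, n-p\}$.
\end{lemma}

\begin{proof}
Let $\alpha_e'$ be the coexact part of $\alpha_e$ in the Hodge decomposition. Then $\alpha_e - \alpha_e'$ is closed, so $|e| \leq B\|\alpha_e'\|$ and $\|d\alpha_e'\| \leq A|e|$. The forms $\alpha_e'$ therefore fill out a $k$-dimensional space of coexact forms on which
\[\langle \Delta\alpha_e', \alpha_e' \rangle = \|d\alpha_e'\|^2 \leq A^2B^2\|\alpha_e'\|^2.\]
Hence $\lambda_{k,p} \leq \mu_{k,p} \leq A^2B^2$. The operators $d$, $*d$ and $*$ commute with $\Delta$ and are injective on coexact forms, which gives the other three degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We may assume that $\delta_p \geq 1$. Below, $C_1, C_2, C_3$ are constants independent of $j$ and of the parameter $\varepsilon$.

Choose closed forms $\psi_1,\ldots,\psi_m$ with compact support in $K^{\circ}$ whose classes are a basis of $H^{n-p}_c(K^{\circ})$. For any $p$-form $\beta$ on $K$, closed or not, set
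\[\Pi(\beta) := \left(\int_K \beta \wedge \psi_1, \ldots, \int_K \beta \wedge \psi_m\right) \in \bR^m.\]
By Poincar\'{e} duality, $\Pi$ induces an isomorphism $H^p(K) \cong \bR^m$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:periods}
|\Pi(\beta)| \leq C_1\|\beta\|_{L^2(K,g)}.
\end{equation}

Next we choose good representatives. We have $H^p(U) \cong H^p(K)$, and a closed form on $(0,1] \times L$ differs from the pull-back of a closed form on $L$ by an exact form. Cutting off a primitive of this difference, we see that every class in $H^p(U)$ has a representative which is pulled back from $L$ on $(0,\frac{1}{2}] \times L$. Doing this for a basis gives closed $p$-forms $\beta_e$ on $U$, depending linearly on $e \in \bR^m$, such that $\Pi(\beta_e) = e$ and
\[|\beta_e|_g \leq C_2|e|\,r^{-p} \quad \text{on } (0,\tfrac{1}{2}] \times L.\]

For $0 < \varepsilon < \frac{1}{2}$, let $\chi_{\varepsilon}$ be the smooth function on $U$ which equals $1$ on $K$ and equals $\chi(\log r/\log \varepsilon)$ on $(0,1] \times L$. It has compact support. Its differential is supported where $\varepsilon^2 \leq r \leq \varepsilon$, and is bounded there by a constant multiple of $(r|\log\varepsilon|)^{-1}$. Since $d(\chi_{\varepsilon}\beta_e) = d\chi_{\varepsilon} \wedge \beta_e$, we obtain
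\begin{equation}\label{eq:capacity}
\|d(\chi_{\varepsilon}\beta_e)\|^2_{L^2(U,g)} \leq \frac{C_3|e|^2}{|\log \varepsilon|^2}\int_{\varepsilon^2}^{\varepsilon} r^{n-3-2p}\,dr \leq \frac{C_3|e|^2}{|\log \varepsilon|}.
\end{equation}
The second inequality holds because $n-3-2p \geq -1$.

Now fix $\varepsilon$. For all large $j$, the support of $\chi_{\varepsilon}$ lies in $U_j$, and on this support the $L^2$ norms of forms with respect to $g$ and $F_j^*g_j$ differ by a factor of at most $2$. Transport $\chi_{\varepsilon}\beta_e$ to $M_j$ by $F_j$ and extend it by zero to a smooth form $\alpha_e$. By \eqref{eq:capacity},
\[\|d\alpha_e\|^2 \leq \frac{4C_3}{|\log\varepsilon|}\,|e|^2.\]

Let $I_j \subset \bR^m$ be the image of $H^p(M_j)$ and let $E_j$ be its orthogonal complement, so that $\dim E_j \geq \delta_p$ for large $j$. If $e \in E_j$ and $\gamma$ is a closed $p$-form on $M_j$, then $\Pi(\gamma) \in I_j$ is orthogonal to $e$. As $\alpha_e = \beta_e$ on $K$, inequality \eqref{eq:periods} gives
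\[|e| \leq |e - \Pi(\gamma)| = |\Pi(\alpha_e - \gamma)| \leq 2C_1\|\alpha_e - \gamma\|.\]
We may thus apply Lemma \ref{lem:minmax} to $E_j$. For $k \leq \delta_p$ and $q$ as in the statement, it gives
\[\limsup_{j \to \infty} \lambda_{k,q}(g_j) \leq \frac{16C_1^2C_3}{|\log\varepsilon|}.\]
Letting $\varepsilon \to 0$ completes the proof.
\end{proof}

\begin{remark}\label{rem:dimension}
A class on $K$ that restricts to zero on $L$ extends to $M_j$, so $\delta_p > 0$ forces $H^p(L) \neq 0$. The link of a cone of dimension at least three with $\Ric \geq 0$ has positive Ricci curvature, and hence has $H^1(L) = 0$. For such cones the first positive degree in which the theorem can apply is $p = 2$, which requires $n \geq 6$. This is why dimension five needs a separate construction.
\end{remark}

\section{Calabi-Yau threefolds}\label{sec:CY3}

In this section we prove Theorem \ref{thm:ricciflat}.

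\subsection{Nodal degenerations}

Let $X_0 = \{f_0 = 0\} \subset \bC\bP^4$ be a quintic threefold whose singular points are all nodes (ordinary double points), and let $U$ be its smooth locus. For a general quintic form $f_1$ and a small disc $D \subset \bC$ about the origin, consider the family
\[\calX := \{f_0 + tf_1 = 0\} \subset \bC\bP^4 \times D.\]
Its relative canonical bundle is trivial, and the fibres $X_t$ with $t \neq 0$ are nonsingular and diffeomorphic to $Q$. By Yau's theorem, each of these fibres has a unique Ricci-flat K\"{a}hler metric $g_t$ in the class $c_1(\calO(1))$. The volume of $g_t$ is determined by this class, so it does not depend on $t$.

We need two results about these metrics. Both are stated here only for the family $\calX$.

\begin{theorem}[Rong and Zhang {\cite[Theorem 1.4]{RZ}}]\label{thm:RZ}
The diameters of $(X_t,g_t)$ remain bounded as $t \to 0$. Moreover, there is a smooth family of embeddings $F_t\colon U \to X_t$, with $F_0$ the inclusion, such that $F_t^*g_t$ converges smoothly on compact subsets of $U$ to the singular Ricci-flat K\"{a}hler metric $g_0$ of $X_0$ in the class $c_1(\calO(1))$.
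\end{theorem}

\begin{theorem}[Hein and Sun {\cite[Theorem 1.4]{HS}}]\label{thm:HS}
Let $g_C = dr^2 + r^2g_L$ be the standard Ricci-flat K\"{a}hler cone metric on $C = \{z_1^2 + \cdots + z_4^2 = 0\} \subset \bC^4$. For each node of $X_0$ there is a biholomorphism $\Phi$ from a neighbourhood of the vertex of $C$ onto a neighbourhood of the node, and a constant $\kappa > 0$, such that $|\Phi^*g_0 - g_C|_{g_C} = O(r^{\kappa})$ as $r \to 0$.
\end{theorem}

Together with Theorem \ref{thm:criterion}, these reduce the existence of small eigenvalues to a question in topology.

\begin{proposition}\label{prop:nodal}
Let $\delta := \dim H^2(U) - 1$. Then $\delta$ is the dimension of the kernel of the specialization map $H^4(X_0) \to H^4(X_t)$, and
\[\lim_{t \to 0}\lambda_{k,q}(g_t) = 0 \quad \text{for all } 1 \leq k \leq \delta \text{ and } q \in \{2,3,4\}.\]
\end{proposition}

\begin{proof}
Let $t_j \to 0$. By Theorems \ref{thm:RZ} and \ref{thm:HS}, the sequence $(X_{t_j},g_{t_j})$ is a conical degeneration with limit $(U,g_0)$. By the Lefschetz hyperplane theorem, $H^2(X_t)$ is spanned by the hyperplane class. Its pull-back by $F_t$ is the hyperplane class of $U$, which is nonzero because $U$ contains complete curves. Hence $\delta_2 = \delta$, and the statement about eigenvalues is Theorem \ref{thm:criterion} with $n = 6$ and $p = 2$.

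Since $X_0 - U$ is finite, we have $H^4(X_0) \cong H^4_c(U) \cong H^4_c(K^{\circ})$, and under this identification specialization is extension by zero. The description of $\delta$ now follows from Proposition \ref{prop:defect}.
\end{proof}

\begin{remark}
The kernel of specialization is the term of the Clemens-Schmid sequence that Kerr and Laza \cite{KL} call \emph{phantom cohomology}. Proposition \ref{prop:nodal} shows that these classes, which leave no trace in the cohomology of $X_t$, can still be detected in its spectrum.
\end{remark}

\subsection{The quintic containing a plane}

Take $f_0 = x_0q_0 + x_1q_1$, where $x_0,\ldots,x_4$ are homogeneous coordinates and $q_0,q_1$ are general quartic forms. Then $X_0$ contains the plane $P = \{x_0 = x_1 = 0\}$, and it is smooth away from $P$ by Bertini's theorem. Along $P$ it is singular exactly at the $16$ points where $q_0 = q_1 = 0$. In an affine chart at each of these points $x_0,x_1,q_0,q_1$ are local coordinates, so the singularities are nodes.

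\begin{lemma}\label{lem:plane}
For this quintic, $\dim H^2(U) \geq 2$.
\end{lemma}

\begin{proof}
Let $H \in H^2(U)$ be the hyperplane class and let $[P] \in H^2(U)$ be the class of the smooth divisor $P \cap U$. Let $\ell \subset P$ be a line avoiding the nodes. The canonical bundle of $U$ is trivial, so by adjunction the normal bundle of $P \cap U$ is its canonical bundle. Therefore $H \cdot \ell = 1$ and $[P] \cdot \ell = -3$.

Let $\Gamma$ be the intersection of $X_0$ with a general plane. This is a complete curve in $U$, and it meets $P$ transversally in one point. Therefore $H \cdot \Gamma = 5$ and $[P] \cdot \Gamma = 1$. The matrix of these four numbers has determinant $16$, so $H$ and $[P]$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricciflat}]
Choose $t_j \to 0$ and regard the $g_{t_j}$ as metrics on $Q$. They are Ricci-flat, have constant volume, and have bounded diameter by Theorem \ref{thm:RZ}. By Proposition \ref{prop:nodal} and Lemma \ref{lem:plane}, we have $\lambda_{1,q}(g_{t_j}) \to 0$ for $q = 2,3,4$.

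The product metrics $g_j$ on $Q \times T^{n-6}$ are again Ricci-flat and non-collapsing. The wedge product of an eigenform on $Q$ with a nonzero parallel form on $T^{n-6}$ is an eigenform with the same eigenvalue. Every degree $2 \leq p \leq n-2$ is a sum $q + i$ with $q \in \{2,3,4\}$ and $0 \leq i \leq n-6$, so the theorem follows.
\end{proof}

\section{Spheres}\label{sec:spheres}

In this section we prove Theorem \ref{thm:spheres}. Using the Hodge star, we may assume that $2 \leq p \leq \frac{n}{2}$. Set $a := p$ if $2p \leq n-2$, and $a := p-1$ otherwise; in the second case $p \geq 3$, as $n \geq 6$. Set $b := n-1-a$. Then
\[2 \leq a < b, \qquad 2a \leq n-2, \qquad p \in \{a,a+1\}.\]

We have $H^a(S^n) = 0$ and $H^a(S^a \times S^b) \cong \bR$. So any conical degeneration of metrics on $S^n$ whose limit $U$ is the product of an open interval with $S^a \times S^b$ has $\delta_a = 1$, and Theorem \ref{thm:criterion} gives $\lambda_{1,p} \to 0$ along it. It remains to find non-collapsing degenerations of this kind with the required curvature.

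\subsection{Nonnegative Ricci curvature}

Consider a metric
\begin{equation}\label{eq:warped}
dt^2 + f(t)^2g_{S^a} + h(t)^2g_{S^b}.
\end{equation}
Its Ricci tensor is diagonal, and its eigenvalues in the directions of $t$, $S^a$ and $S^b$ are
\begin{align*}
R_t &= -a\frac{f''}{f} - b\frac{h''}{h},\\
R_a &= -\frac{f''}{f} + (a-1)\frac{1 - f'^2}{f^2} - b\frac{f'h'}{fh},\\
R_b &= -\frac{h''}{h} + (b-1)\frac{1 - h'^2}{h^2} - a\frac{f'h'}{fh}.
\end{align*}

Fix a smooth nonincreasing function $\sigma$ on $[0,\infty)$ with $\sigma(t) = 1 - \frac{1}{4}t^2$ on $[0,1]$ and $\sigma = 0$ on $[2,\infty)$. Fix also a smooth, odd, nondecreasing function $\tau$ with $\tau = 1$ on $[1,\infty)$. For a constant $0 \leq c \leq \frac{1}{10n}$ and an integer $j \geq 2$, define $f$ and $h$ on $[0,3j]$ by
\begin{align*}
f'(t) &= (1-c)\sigma(t) + c\chi(t/j), & f(0) &= 0,\\
h'(t) &= c\tau(t)\chi(t/j), & h(2) &= f(2).
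\end{align*}
Near $t = 0$ the function $f$ is odd with $f'(0) = 1$, while $h$ is even and positive. So \eqref{eq:warped} is a smooth metric on $D^{a+1} \times S^b$. Note that $f = h$ for $t \geq 2$, and that both are constant for $t \geq 2j$.

\begin{lemma}\label{lem:ricci}
If $c > 0$ is sufficiently small, this metric has $\Ric \geq 0$ for every $j \geq 2$. The same holds with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
On the compact region $\{t \leq 1\}$ the metric is independent of $j$ and depends smoothly on $c$. When $c = 0$ we have $f = t - \frac{1}{12}t^3$ and $h$ is constant, so the metric is the product of a positively curved disc with a round sphere. This has positive Ricci curvature, and the same is then true for small $c$.

On the region $\{t \geq 1\}$ we have $f'' \leq 0$ and $h'' \leq 0$, so $R_t \geq 0$. We also have
\[0 \leq f' \leq \tfrac{4}{5}, \qquad 0 \leq h' \leq c, \qquad \tfrac{1}{2}f \leq h \leq 3f.\]
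The last inequalities need checking only on $[1,2]$, where $\frac{11}{12} \leq f \leq f(2) \leq 2$ and $f(2) - c \leq h \leq f(2)$. It follows that
\[f^2R_a \geq \tfrac{9}{25} - 2bc > 0, \qquad h^2R_b \geq 1 - c^2 - 3ac > 0.\]
We used only that $2 \leq a,b \leq n$, so the argument is symmetric in $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}(1)]
Fix $c$ as in Lemma \ref{lem:ricci}. Equip $D^{a+1} \times S^b$ with the metric \eqref{eq:warped}, and equip $S^a \times D^{b+1}$ with the metric $dt^2 + h^2g_{S^a} + f^2g_{S^b}$. Near $t = 3j$ these are the same product metric. They therefore glue to a smooth metric with $\Ric \geq 0$ on
\[S^n = (D^{a+1} \times S^b) \cup (S^a \times D^{b+1}).\]
Let $g_j$ be this metric multiplied by $j^{-2}$.

Put $r = t/j \in [0,3]$. As $j \to \infty$, both $f(jr)/j$ and $h(jr)/j$ converge uniformly to $\phi(r) := c\int_0^r\chi$. So on each half, $g_j$ converges uniformly on compact subsets of $\{r > 0\}$ to $dr^2 + \phi(r)^2(g_{S^a} + g_{S^b})$. Since $\phi(r) = cr$ for $r \leq 1$, this is a conical degeneration of the required form. The warping functions of $g_j$ are uniformly bounded, so the diameters are bounded. The convergence on $\{1 \leq r \leq 3\}$ bounds the volumes below.
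\end{proof}

\subsection{Einstein metrics}

In low dimensions the same degeneration is realized by Einstein metrics.

\begin{theorem}[B\"{o}hm \cite{Boh}]\label{thm:bohm}
Let $a,b \geq 2$ and $n = a+b+1 \leq 9$. There is a sequence of metrics $g_j$ on $S^n$ of the form \eqref{eq:warped}, with $\Ric(g_j) = (n-1)g_j$, which converges away from the two singular orbits to the metric
\[dt^2 + \sin^2 t\left(\frac{a-1}{n-2}\,g_{S^a} + \frac{b-1}{n-2}\,g_{S^b}\right)\]
on $(0,\pi) \times S^a \times S^b$, uniformly on compact subsets.
\end{theorem}

This is again a conical degeneration of the required form. The diameters are at most $\pi$ by Myers' theorem, and the convergence bounds the volumes below. This proves Theorem \ref{thm:spheres}(2).

\section{Mapping tori}\label{sec:tori}

In this final section we prove Theorem \ref{thm:dense}. We first construct non-collapsing $4$-manifolds with isometries that act with large order on cohomology. We then compute eigenforms on the mapping tori of these isometries.

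\subsection{Four-manifolds with cyclic symmetry}

The construction of \cite{Per} starts from a smoothing of the double spherical suspension of a small round $2$-sphere of fixed radius. It then replaces small balls centred on the former singular circle by punctured copies of $\bC\bP^2$. We need only the case of a single ball.

\begin{theorem}[Perelman \cite{Per}]\label{thm:perelman}
There is a constant $v > 0$ with the following property. For every small $\rho > 0$ there is a smooth metric
\[g = dt^2 + \cos^2 t\,dx^2 + R(t)^2g_{S^2}, \qquad t \in [0,\tfrac{\pi}{2}],\quad x \in \bR/2\pi\bZ,\]
on $S^4$, with positive sectional curvature and volume at least $v$, such that the complement of the ball of radius $\rho$ about the point $o = \{t = 0,\ x = 0\}$ can be completed to a closed smooth Riemannian manifold of positive Ricci curvature by attaching a copy of $\bC\bP^2$ minus a ball.
\end{theorem}

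\begin{proposition}\label{prop:cyclic}
For every $N \geq 2$ there is a closed Riemannian $4$-manifold $Z_N$ with
\[\Ric > 0, \qquad \diam(Z_N) \leq 15, \qquad \vol(Z_N) \geq \tfrac{1}{2}v, \qquad H^1(Z_N) = H^3(Z_N) = 0,\]
and an orientation-preserving isometry $\theta$ of order $N$ for which $H^2(Z_N)$ is the regular representation of $\bZ/N\bZ$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:perelman} with $2\rho < \min\{\frac{\pi}{N},\frac{\pi}{4}\}$. Smoothness of $g$ gives $R(0) = 0$, $R'(0) = 1$ and $R'(\frac{\pi}{2}) = 0$, and positivity of the curvature makes $R$ concave. Hence $0 \leq R' \leq 1$ and $R(t) \leq t$.

The distance $r$ from $o$ is given by $\cos r = \cos t\cos x$. For $0 < r < \frac{\pi}{2}$ its level sets are smooth, and the sum of their principal curvatures is
\[\operatorname{div}\nabla r = \cot r + 2\,\frac{R'(t)}{R(t)}\cdot\frac{\sin t\cos x}{\sin r} \geq \cot r,\]
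where the inequality extends to $t = 0$ by continuity. Let $W$ be the union of the attached piece with the shell $\{\rho \leq r \leq 2\rho\}$. This is a compact $4$-manifold with $\Ric > 0$, and the principal curvatures of its boundary have sum at least $\cot 2\rho > 1$. By the Riccati comparison along a shortest geodesic to the boundary (see \cite{Kas}), every point of $W$ lies within distance $3$ of $\partial W$.

Let $\theta$ be the rotation $x \mapsto x + \frac{2\pi}{N}$, which is an isometry of $(S^4,g)$. The closed balls of radius $2\rho$ about the points $\theta^i(o)$, for $i \in \bZ/N\bZ$, are disjoint. Form $Z_N$ by replacing the $i$th ball with a copy $W \times \{i\}$ of $W$, attached by $\theta^i$. The resulting metric is smooth and has $\Ric > 0$. The rotation extends to an isometry of $Z_N$ of order $N$ by the rule $\theta(w,i) := (w,i+1)$.

By the Mayer-Vietoris sequence, $Z_N$ has no odd cohomology, and $H^2(Z_N)$ is the direct sum of the $N$ lines $H^2(W \times \{i\})$. These lines are permuted cyclically by $\theta$, so they form the regular representation.

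It remains to check the bounds. The removed balls lie in $\{t \leq 2\rho\}$, which has volume at most $\frac{8}{3}\pi^2(2\rho)^3$. So $\vol(Z_N) \geq \frac{1}{2}v$ if $\rho$ is chosen small enough. A point outside the balls can be joined to the $2$-sphere $\{t = \frac{\pi}{2}\}$ by increasing $t$. This path has length at most $\frac{\pi}{2}$, and by the formula for $r$ it does not enter any of the balls. The $2$-sphere is round of radius at most $\frac{\pi}{2}$. Therefore
\[\diam(Z_N) \leq 2\left(3 + \frac{\pi}{2}\right) + \frac{\pi^2}{2} < 15.\qedhere\]
\end{proof}

\subsection{The spectrum of the mapping torus}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $Y_N$ be the quotient of the Riemannian product $Z_N \times \bR$ by the group generated by $(z,s) \mapsto (\theta z, s+1)$, and set $M_N := Y_N \times T^{n-5}$. This closed $n$-manifold is locally isometric to $Z_N \times \bR^{n-4}$, so it has $\Ric \geq 0$. Its volume equals that of $Z_N$, and its diameter is at most $15 + n$. The sequence $(M_N)$ is therefore non-collapsing.

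Since $\theta$ has finite order, the Wang sequence gives
\[H^*(Y_N) \cong H^*(Z_N)^{\theta} \otimes H^*(S^1).\]
By Proposition \ref{prop:cyclic}, the invariant cohomology $H^*(Z_N)^{\theta}$ is one-dimensional in degrees $0$, $2$, $4$ and zero in all other degrees. So $M_N$ has the Betti numbers of $\bC\bP^2 \times T^{n-4}$.

Now let $m \in \bZ$. The space of complex harmonic $2$-forms on $Z_N$ is isomorphic to $H^2(Z_N,\bC)$ as a representation of $\bZ/N\bZ$, so it contains every character. Choose a nonzero harmonic $2$-form $\alpha$ with $\theta^*\alpha = e^{-2\pi im/N}\alpha$. Then the form
\[\eta := e^{2\pi ims/N}\alpha\]
on $Z_N \times \bR$ is invariant under $(z,s) \mapsto (\theta z,s+1)$, so it descends to $Y_N$. On a Riemannian product the Hodge Laplacian is the sum of the Hodge Laplacians of the factors, and hence
\[\Delta\eta = \left(\frac{2\pi m}{N}\right)^2\eta.\]

Finally, $ds$ and the coordinate $1$-forms on $T^{n-5}$ give $n-4$ independent parallel $1$-forms on $M_N$. For $2 \leq p \leq n-2$, the wedge product of $\eta$ with any $p-2$ of them is a nonzero $p$-form with the same eigenvalue. Taking $m = 1,\ldots,k$ gives the bound on $\lambda_{k,p}$. For any $\lambda \geq 0$, taking $m = \lfloor N\sqrt{\lambda}/2\pi \rfloor$ gives eigenvalues converging to $\lambda$ as $N \to \infty$.
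\end{proof}

\end{document}
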